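\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Sn}{\mathcal{S}^n}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\oR}{\overline{\mR}}
\newcommand{\ow}{\overline{w}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title[A short proof of Brustad's comparison principle]{A short proof of Brustad's comparison principle for second order elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brustad's comparison principle for semicontinuous viscosity sub- and supersolutions of $F(\cH w,x)=0$. All second order information is read off from one $C^{1,1}$ function placed between a sup- and an inf-convolution. Rademacher's theorem replaces the Theorem of Sums, and no continuity or duality property of the operator has to be established.
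\end{abstract}

\maketitle

\section{Introduction}

The general uniqueness theory for viscosity solutions of second order equations begins with Jensen \cite{Jen88}. His method is nowadays applied through the \emph{Theorem of Sums} (Theorem 3.2 in \cite{CIL92}), which in turn rests on Jensen's lemma and Alexandrov's theorem. For an equation
\begin{equation}\label{eq:equation}
F(\cH w,x)=0
\end{equation}
in an open and bounded set $\Omega\subseteq\mR^n$, the property one is after is the following.

\begin{definition}[Comparison principle]\label{def:cp}
Equation \eqref{eq:equation} satisfies the \emph{comparison principle} if $v\leq u$ on $\partial\Omega$ implies $v\leq u$ in $\Omega$, for every subsolution $v\in USC(\oO)$ and every supersolution $u\in LSC(\oO)$.
\end{definition}

The classical sufficient condition is an inequality for the values of $F$, namely (3.14) in \cite{CIL92}, supplemented by some non-degeneracy. Krylov \cite{Kry95}, Harvey and Lawson \cite{HL09}, and Cirant and Payne \cite{CP17} look instead at the sets
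\[
\Theta_+(x):=\{X\in\Sn\;|\;F(X,x)\geq0\},\qquad
\Theta_-(x):=\{X\in\Sn\;|\;F(X,x)\leq0\},
\]
and \cite{CP17} asks that $\Theta_+$ be Hausdorff continuous in $x$. Brustad \cite{Bru20} found one condition that covers both theories. It is stated in terms of
\[
T_\delta(X):=X(I-\delta X)^{-1},\qquad
\Theta_+^\delta(x):=\big\{T_\delta(X)\;\big|\;X\in\Theta_+(x),\ \delta|X|<1\big\},
\]
where $\delta\geq0$, and of the \emph{excess} $\ex(\Theta_1,\Theta_2):=\sup_{Z\in\Theta_1}\dist(Z,\Theta_2)$.

\begin{theorem}[Brustad]\label{thm}
Assume that $F\colon\Sn\times\Omega\to\oR$ is elliptic at $0$, and that at every $x_0\in\Omega$ we have $\partial\Theta_+(x_0)=\partial\Theta_-(x_0)\neq\emptyset$ and
\begin{equation}\label{eq:cond}
\lim_{t\to0^+}\ \sup_{x,y\in B_t(x_0)}\ex\Big(\Theta_+^{|x-y|^2/t}(x),\,\Theta_+(y)\Big)=0.
\end{equation}
Then \eqref{eq:equation} satisfies the comparison principle in $\Omega$.
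\end{theorem}

The proof in \cite{Bru20}, which is the only one we know of, uses the Theorem of Sums. That theorem delivers only \emph{limits} of semijets, and a discontinuous $F$ says nothing about those. Sections 3 and 4 of \cite{Bru20} therefore replace $F$ by a signed distance function, show that \eqref{eq:cond} is equivalent to a dual condition on $\Theta_-$, deduce that the new operator is continuous, and translate a block matrix inequality into one for $T_\delta$.

Our purpose is to prove the theorem without any of these steps, and without the Theorem of Sums, Jensen's lemma, or Alexandrov's theorem. The idea is that \eqref{eq:cond} is a supremum over \emph{all} nearby $x$ and $y$. The points may thus be moved to where true semijets exist, and no limit of matrices is ever taken. In Section \ref{sec:envelope} we find a matrix $Z$ that is at once a superjet of the sup-convolution of $v$ and a subjet of the inf-convolution of a perturbed $u$. In Section \ref{sec:Tdelta} one substitution shows that $Z$ belongs to $\Theta_+^\delta(x)$ itself. In Section \ref{sec:proof} we see that $Z$ keeps a fixed distance from $\Theta_+(y)$, against \eqref{eq:cond}.

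The tools have a history, and what we contribute is the way they are combined. Sup- and inf-convolutions were brought into comparison proofs in \cite{JLS88}, and tilting a maximum by small linear functions is the idea behind Jensen's lemma \cite{Jen88}. Concave envelopes are used in the uniqueness proof in Chapter 5 of \cite{CC95}, and their regularity (Lemma \ref{lem:envelope}) is well known; see \cite{KK01}. The insertion of a $C^{1,1}$ function is Ilmanen's lemma \cite{Ilm93}, and our $\phi$ is the Lasry--Lions regularization \cite{LL86} with which Bernard \cite{Ber10} proves it. A geometric version of that lemma serves a similar purpose for moving fronts in \cite{Ilm93} and \cite{Car01}. Proposition \ref{prop:common} is a variant of Theorem 7.1 in \cite{HL13}, which is derived there from Alexandrov's theorem and the Jensen--Slodkowski lemma. That a $C^{1,1}$ majorant reduces Alexandrov's theorem to Rademacher's is the theme of \cite{ACH23}. Jets at nearby points are used for comparison in \cite{LE05}. Finally, \cite{Bru20} already remarks, following \cite{Cra97}, that $T_\delta$ describes the sup-convolution of a quadratic.

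\subsection{Definitions and notation}

We keep the notation of \cite{Bru20}. The space $\Sn$ of symmetric $n\times n$ matrices carries its usual partial order and the operator norm $|X|$, in which distances are measured. The Hessian is written $\cH w$, and $\oR:=\mR\cup\{\pm\infty\}$. The operator $F$ is \emph{elliptic at $0$} if, for each $x\in\Omega$ and all $X\leq Y$,
\[
X\in\Theta_+(x)\ \Rightarrow\ Y\in\Theta_+(x)
\qquad\text{and}\qquad
Y\in\Theta_-(x)\ \Rightarrow\ X\in\Theta_-(x).
\]

Since $F$ does not involve the gradient, we record only the matrix part of a semijet. Thus $X\in J^{2,+}v(x)$ means that, for some $b\in\mR^n$,
\[
v(x+h)\leq v(x)+b^Th+\tfrac12h^TXh+o(|h|^2)\qquad\text{as $h\to0$,}
\]
and $J^{2,-}u(x):=-J^{2,+}(-u)(x)$. As in \cite{CIL92}, $v$ is a \emph{subsolution} if $J^{2,+}v(x)\subseteq\Theta_+(x)$ for all $x\in\Omega$, and $u$ is a \emph{supersolution} if $J^{2,-}u(x)\subseteq\Theta_-(x)$ for all $x\in\Omega$.

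A function $w\colon\mR^n\to\mR$ is \emph{$c$-semiconvex} if $w(z)+\frac c2|z|^2$ is convex. For continuous $w$ this is the same as
\begin{equation}\label{eq:midpoint}
w(z)\leq\tfrac12\big(w(z+h)+w(z-h)+c|h|^2\big)\qquad\text{for all $z,h\in\mR^n$.}
\end{equation}

Beyond calculus and compactness we use two textbook facts \cite{EG92}: a Lipschitz map $\mR^n\to\mR^n$ is differentiable almost everywhere (Rademacher's theorem), and it takes null sets to null sets.

\section{The concave envelope $\ow$}\label{sec:envelope}

When $w\colon\mR^n\to\mR$ lies below some real-valued concave function, we let $\ow$ be the infimum of all such functions. It is finite and concave, hence continuous. Two envelopes of this kind will give us the following.

\begin{proposition}[A common semijet]\label{prop:common}
Let $f$ and $-g$ be $k$-semiconvex in $\mR^n$, and assume that $w:=f-g$ satisfies $w(z)/|z|\to-\infty$ as $|z|\to\infty$. For each $\epsilon>0$ there are $z\in\mR^n$ and $Z\in\Sn$ such that
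\[
w(z)>\max w-\epsilon,\qquad |Z|\leq k,\qquad Z\in J^{2,+}f(z)\cap J^{2,-}g(z).
\]
\end{proposition}

\begin{lemma}\label{lem:envelope}
If $w$ is $c$-semiconvex and has a concave majorant, then $\ow$ is $c$-semiconvex and has a Lipschitz gradient.
\end{lemma}

\begin{proof}
For fixed $h$, the function $z\mapsto\frac12\big(\ow(z+h)+\ow(z-h)+c|h|^2\big)$ is concave. By \eqref{eq:midpoint} it lies above $w$, and hence above $\ow$. This is \eqref{eq:midpoint} for $\ow$. The mollifications of $\ow$ therefore have Hessians between $-cI$ and $0$. Their gradients are $c$-Lipschitz, and by the Arzel\`a--Ascoli theorem the same holds in the limit.
\end{proof}

\begin{proof}[Proof of the Proposition]
Write $q(z):=\frac k2|z|^2$, so that $g-q$ is concave. The functions $w$ and $f-q$ are $2k$-semiconvex, with concave majorants $\max w$ and $g-q+\max w$. By the Lemma, both $\ow$ and
\[
\phi:=q+\overline{f-q}
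\]
have Lipschitz gradients. Moreover, $\phi-q$ is concave and $\phi+q$ is convex.

For $|p|\leq1$, let $z_p$ be a maximum point of $w(z)-p^Tz$. These points form a bounded set, since $w(z_p)-p^Tz_p\geq w(0)$. The affine function $\ell_p(z):=w(z_p)+p^T(z-z_p)$ lies above $w$. Evaluating at $z_0$, where $w$ is maximal, we get $w(z_p)\to\max w$ as $p\to0$. Next, $\ell_p$ is a concave majorant of $w$, and $g-q+\ell_p$ is a concave majorant of $f-q$. Therefore
\begin{equation}\label{eq:sandwich}
w\leq\ow\leq\ell_p\qquad\text{and}\qquad f\leq\phi\leq g+\ell_p,
\qquad\text{with equalities at $z_p$.}
\end{equation}
The first chain shows that $\nabla\ow(z_p)=p$.

Let $N$ be the null set where $\nabla\phi$ is not differentiable. Its image $\nabla\ow(N)$ is also null, so we can choose $p\notin\nabla\ow(N)$ so small that $w(z_p)>\max w-\epsilon$. Then $z:=z_p\notin N$, and $\phi$ has a second order Taylor expansion at $z$ with some Hessian $Z\in\Sn$. The second chain in \eqref{eq:sandwich} gives $Z\in J^{2,+}f(z)\cap J^{2,-}g(z)$. Finally, $-kI\leq Z\leq kI$ because $\phi+q$ is convex and $\phi-q$ is concave.
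\end{proof}

\section{The sup-convolution and $T_\delta$}\label{sec:Tdelta}

For $v\in USC(\oO)$ and $k>0$, put
\begin{equation}\label{eq:supconv}
S_kv(z):=\max_{x\in\oO}\Big(v(x)-\frac k2|x-z|^2\Big),\qquad z\in\mR^n.
\end{equation}
This function is $k$-semiconvex, since $S_kv(z)+\frac k2|z|^2$ is a maximum of affine functions. The case $\delta=0$ of the next Lemma is the familiar fact that superjets of $S_kv$ are superjets of $v$. The case $\delta>0$ is what leads to the sets $\Theta_+^\delta$.

\begin{lemma}\label{lem:transfer}
Suppose that the maximum in \eqref{eq:supconv} is attained at $x\in\Omega$. Let $Z\in J^{2,+}(S_kv)(z)$ with $|Z|\leq k$, and let $0\leq\delta<\frac1{2k}$. Then
\[
Z=T_\delta(X)\qquad\text{for some $X\in J^{2,+}v(x)$ with $\delta|X|<1$.}
\]
In particular, $Z\in\Theta_+^\delta(x)$ if $v$ is a subsolution.
\end{lemma}

\begin{proof}
Since $\delta|Z|<\frac12$, we have $|(I+\delta Z)^{-1}|<2$, and $X:=Z(I+\delta Z)^{-1}$ satisfies $\delta|X|<1$. Also $I-\delta X=(I+\delta Z)^{-1}$, so $T_\delta(X)=Z$.

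For small $h\in\mR^n$, set $\eta:=(I+\delta Z)^{-1}h$. Then $h-\eta=\delta Z\eta$. By \eqref{eq:supconv} at the point $z+\eta$, and since $S_kv(z)+\frac k2|x-z|^2=v(x)$,
\begin{align*}
v(x+h)&\leq S_kv(z+\eta)+\frac k2|x-z+\delta Z\eta|^2\\
&\leq v(x)+b^Th+\frac12\eta^T\big(Z+k\delta^2Z^2\big)\eta+o(|h|^2),
\end{align*}
where $b^Th$ collects the linear terms. As $k\delta\leq1$,
\[
\eta^T\big(Z+k\delta^2Z^2\big)\eta\leq\eta^T(I+\delta Z)Z\eta=h^TXh.
\]
Thus $X\in J^{2,+}v(x)$.
\end{proof}

\section{Proof of the Theorem}\label{sec:proof}

Ellipticity and non-degeneracy enter only through the following observation.

\begin{lemma}\label{lem:gap}
Let $F$ be elliptic at $0$ with $\partial\Theta_+(y)=\partial\Theta_-(y)\neq\emptyset$, and let $\tau>0$. If $Z+\tau I\in\Theta_-(y)$, then $\dist(Z,\Theta_+(y))\geq\tau$.
\end{lemma}

\begin{proof}
Suppose that $W\in\Theta_+(y)$ and $|W-Z|<\tau$. The ray $\{W-sI\;|\;s\geq0\}$ lies in the open subset $\{Y\;|\;Y<Z+\tau I\}$ of $\Theta_-(y)$. It therefore misses $\partial\Theta_-(y)=\partial\Theta_+(y)$ and, being connected, it stays in $\Theta_+(y)$. Every matrix lies above some point of the ray. Hence $\Theta_+(y)=\Sn$, which contradicts $\partial\Theta_+(y)\neq\emptyset$.
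\end{proof}

Now let $v$ and $u$ be as in Definition \ref{def:cp}, with $v\leq u$ on $\partial\Omega$, and suppose that $\beta:=\max_{\oO}(v-u)>0$. Fix $\tau>0$ such that $\frac\tau2|x|^2<\beta$ on $\oO$, and put
\[
\hat u(x):=u(x)-\frac\tau2|x|^2,\qquad m:=\max_{\oO}(v-\hat u)\geq\beta.
\]
On $\partial\Omega$ we have $v-\hat u<\beta$, so $m$ is attained only in $\Omega$.

For $k=1,2,\dots$, let $f_k:=S_kv$ and $g_k:=-S_k(-\hat u)$. Then $f_k-g_k\geq v-\hat u$ on $\oO$, while
\[
f_k(z)-g_k(z)\leq\max v-\min\hat u-k\dist(z,\oO)^2\qquad\text{in $\mR^n$.}
\]
Proposition \ref{prop:common} thus provides $z_k\in\mR^n$ and $Z_k\in\Sn$ with
\[
f_k(z_k)-g_k(z_k)>m-\frac1k,\qquad|Z_k|\leq k,\qquad Z_k\in J^{2,+}f_k(z_k)\cap J^{2,-}g_k(z_k).
\]
Let $x_k,y_k\in\oO$ attain the maxima that define $S_kv(z_k)$ and $S_k(-\hat u)(z_k)$, respectively. Since $|x_k-z_k|^2+|y_k-z_k|^2\geq\frac12|x_k-y_k|^2$, we obtain
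\begin{equation}\label{eq:doubling}
m-\frac1k+\frac k4|x_k-y_k|^2<v(x_k)-\hat u(y_k).
\end{equation}
The right-hand side is bounded above, so along a subsequence $x_k$ and $y_k$ converge to a common point $x_0\in\oO$. By semicontinuity, the upper limit of the right-hand side is at most $v(x_0)-\hat u(x_0)\leq m$. Hence \eqref{eq:doubling} forces $v(x_0)-\hat u(x_0)=m$, and we have
\[
x_0\in\Omega\qquad\text{and}\qquad k|x_k-y_k|^2\to0.
\]

Take any $t>0$ with $B_t(x_0)\subseteq\Omega$, and choose $k$ in the subsequence so large that
\[
x_k,y_k\in B_t(x_0)\qquad\text{and}\qquad\delta:=\frac{|x_k-y_k|^2}{t}<\frac1{2k}.
\]
Lemma \ref{lem:transfer}, applied to $v$, gives $Z_k\in\Theta_+^\delta(x_k)$. Applied to $-\hat u$ and $-Z_k$, with $0$ in place of $\delta$, it gives $Z_k\in J^{2,-}\hat u(y_k)$. That is,
\[
Z_k+\tau I\in J^{2,-}u(y_k)\subseteq\Theta_-(y_k).
\]
By Lemma \ref{lem:gap},
\[
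\sup_{x,y\in B_t(x_0)}\ex\Big(\Theta_+^{|x-y|^2/t}(x),\,\Theta_+(y)\Big)\geq\dist\big(Z_k,\Theta_+(y_k)\big)\geq\tau.
\]
Neither $\tau$ nor $x_0$ depends on $t$. This contradicts \eqref{eq:cond}, and Theorem \ref{thm} is proved. \qed

\end{document}
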